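\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}{Procedure}

\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\whp}{\textbf{whp}}

\title{Optimal packings of tree factors in\\ random and pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a tree $T$ with $t\ge3$ vertices, and let $n$ be a multiple of $t$. For
every $p=p(n)$, we determine with high probability the exact maximum number
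of edge-disjoint $T$-factors in $G_{n,p}$. In particular, when
$p\ge 30\log n/n$, such factors can cover all but $O(n)$ edges. This proves
a conjecture of Bal, Frieze, Krivelevich and Loh in a strong form. We also
show that a nearly regular pseudo-random graph, whose degree may be as small
as a large constant, decomposes into $T$-factors whenever the necessary
divisibility conditions hold.
\end{abstract}

\section{Introduction}

Let $T$ be a tree with $t$ vertices, and let $G=(V,E)$ be a graph whose
number of vertices $n$ is a multiple of $t$. A \emph{$T$-factor} of $G$ is a
spanning subgraph all of whose components are isomorphic to $T$. We write
$\tau(G)$ for the maximum number of edge-disjoint $T$-factors in $G$.
\L uczak and Ruci\'nski \cite{LR} showed that $G_{n,p}$ has a $T$-factor
\whp\footnote{That is, with probability tending to $1$ as $n\to\infty$
through multiples of $t$.} once $np-\log n\to\infty$, and Kurkowiak extended
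this to any fixed number of edge-disjoint factors (see \cite{BFKL}).

Bal, Frieze, Krivelevich and Loh \cite{BFKL} asked when edge-disjoint
$T$-factors can cover most of the graph. They proved that \whp\ only an
$O(\e)$-fraction of the edges of $G_{n,p}$ need be left over if
$\e^4np\gg\log^2n$. They reached $p>C(T,\e)\log n/n$ when $n$ is divisible by
a large constant, and conjectured that $t\mid n$ is enough. They also
obtained an approximate packing in pseudo-random graphs of density somewhat
above $n^{-1/4}$.

Approximate packings of much more general spanning graphs have since been
found by Ferber, Lee and Mousset \cite{FLM} in complete graphs, and by Kim,
K\"uhn, Osthus and Tyomkyn \cite{KKOT} in dense quasi-random graphs. Ferber
and Samotij \cite{FS} obtained approximate packings of spanning trees in
$G_{n,p}$ for $np\ge\log^{36}n$. There are exact results for several related
problems. Dukes and Ling \cite{DL} settled the decomposition of large
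complete graphs into factors of a fixed graph. In $G_{n,p}$, Yuster \cite{Yu}
found optimal packings of individual copies of $T$, and Gao,
P\'erez-Gim\'enez and Sato \cite{GPS} determined the maximum number of
edge-disjoint spanning trees of unrestricted shape. For $T=K_2$, the optimal
Hamilton cycle packings of \cite{KKO,KS,KO} give $2\floor{\delta/2}$
edge-disjoint perfect matchings, where $\delta$ is the minimum degree.
Moreover, spectral expanders of even order decompose into perfect matchings,
by work of Ferber and Jain \cite{FJ} and of Ferber, Frederickson, Mao,
Yepremyan and Zhu \cite{FFMYZ}. We therefore assume throughout that $t\ge3$.

In this paper we find $\tau(G_{n,p})$ exactly, for all $p$. Put
\[
 \nu=\frac{t-1}{t}\,n,\qquad
 g=\gcd\{d_T(x)-1:x\in V(T)\},\qquad
 R_k(G)=\sum_{v\in V}\big((d(v)-k)\bmod g\big),
\]
with residues taken in $\{0,\dots,g-1\}$. A union of $k$ edge-disjoint
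$T$-factors has $k\nu$ edges, and all its degrees are at least $k$ and
congruent to $k$ modulo $g$. Summing the degrees in the uncovered graph, we
see that $\tau(G)\ge k$ requires
\begin{equation}\label{eq:nec}
 k\le\delta(G)\qquad\text{and}\qquad k\nu+\tfrac12R_k(G)\le e(G).
\end{equation}
We first treat pseudo-random graphs, in the following weak sense.

\begin{definition}
An $n$-vertex graph is \textbf{$(d,\e)$-uniform} if $d\ge1/\e$ and all
disjoint vertex sets $S,S'$ satisfy
\[
 \frac{d}{2n}|S||S'|-\e dn\le e(S,S')\le\frac{2d}{n}|S||S'|+\e d(|S|+|S'|).
\]
\end{definition}

\begin{maintheorem}\label{thm:pseudo}
For every tree $T$ with $t\ge3$ vertices there is $\e>0$ such that the
following holds. Let $G$ be a $(d,\e)$-uniform graph on $n$ vertices, with
$t\mid n$ and with all degrees $(1\pm\e)d$. Then $G$ decomposes into
$T$-factors if and only if $k=e(G)/\nu$ is an integer and every degree is
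congruent to $k$ modulo $g$. In any case $\tau(G)\ge\floor{e(G)/\nu}-g$, and
if $g=1$ then $\tau(G)=\floor{e(G)/\nu}$.
\end{maintheorem}

By the expander mixing lemma, this applies to every $d$-regular graph whose
nontrivial eigenvalues are at most $\e d$ in absolute value. As we check at
the end of Section~\ref{sec:pseudo}, it also applies to the $(\e,p)$-regular
graphs of \cite{BFKL}, for small $\e$. For these, it replaces the hypothesis
$\e^6np^4\gg\log^3n$ by $np\ge1/\e$, and an uncovered $2\e^{1/3}$-fraction of
the edges by fewer than $(g+1)n$ edges.

A sparse random graph is far from regular, and its minimum degree may be the
binding constraint. The next theorem allows for this.

\begin{maintheorem}\label{thm:near}
Let $T$ be a fixed tree with $t\ge3$ vertices, let $t\mid n$, and let
$0\le p=p(n)\le1$. Then \whp\ $G=G_{n,p}$ satisfies
\[
 \tau(G)\ge\min\big\{\delta(G),\ \floor{e(G)/\nu}-g\big\}.
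\]
\end{maintheorem}

If $p\ge30\log n/n$, then the Chernoff bound gives
$\delta(G)\ge0.751np\ge e(G)/\nu$ \whp, so fewer than $(g+1)n$ edges are left
uncovered. This proves the conjecture of \cite{BFKL}, with a constant $C$
that depends on neither $T$ nor $\e$. Our main result removes the remaining
additive error.

\begin{maintheorem}\label{thm:exact}
Let $T$ be a fixed tree with $t\ge3$ vertices, let $t\mid n$, and let
$0\le p=p(n)\le1$. Then \whp\ the following holds for $G=G_{n,p}$.
\begin{enumerate}
\item[(a)] Unless $T$ is a path with $t\ge4$, the number $\tau(G)$ is the
largest integer $k$ satisfying \eqref{eq:nec}.
\item[(b)] If $T$ is a path with $t\ge4$, then $\tau(G)$ is the largest
integer $k\le\delta(G)$ for which $G$ has a subgraph with $k\nu$ edges and
maximum degree at most $2k$.
\end{enumerate}
\end{maintheorem}

When $g=1$, part (a) reads $\tau(G)=\min\{\delta(G),\floor{e(G)/\nu}\}$.
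Paths are treated separately because their maximum degree is close to their
average degree, so that many vertices of $G$ can have more edges than $k$
factors are able to use.

From \cite{BFKL} we take the idea of distributing the edges among random
blow-ups of $T$ and joining perfect matchings into factors. Local Lemma
constructions of balanced partitions appear in \cite{FJ} and, for a single
tree factor, in work of Diskin, Hoshen and Zhukovskii \cite{DHZ}. Reduction
to regular bipartite graphs is the strategy of \cite{FJ,FFMYZ}, and \cite{FJ}
also covers a sparse remainder by a few separate factors. Our main new step
is to exchange edges between overlapping blow-ups of $T$ so that all of them
become exactly regular at once. We arrange this in a way that tolerates a
sparse set of vertices of atypical degree.

Throughout, $t\mid n$, and we identify $V(T)$ with $\Z_t$. The tree has
maximum degree $\Delta$ and average degree $\mu=2(t-1)/t\in[4/3,2)$, so
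$2\nu=\mu n$. We write $d_S(v)$ for the number of neighbors of $v$ in $S$,
$G[A,B]$ for the bipartite graph between $A$ and $B$, and
$f(S)=\sum_{v\in S}f(v)$. An \emph{$f$-factor} is a spanning subgraph with
degrees $f(v)$. The notation $x=y\pm z$ means $|x-y|\le z$, and logarithms
are natural. Note that deleting at most $\beta dn$ edges from a
$(d,\e)$-uniform graph leaves a $(d,\e+\beta)$-uniform graph.

\section{Concentration inequalities and matching theorems}

We use the following forms of the Chernoff and Hoeffding bounds and of the
Lov\'asz Local Lemma; see \cite{AS,JLR}. Let $I(x)=x\log x-x+1$.

\begin{theorem}\label{chernoff}
If $Z$ is a sum of independent indicators with mean $\lambda$, then
$\ee^{-I(x)\lambda}$ is an upper bound for $\Pr[Z\ge x\lambda]$ when $x\ge1$,
and for $\Pr[Z\le x\lambda]$ when $0<x\le1$. If $Z$ is a sum of $N$
independent variables in $[0,c]$, then
$\Pr[|Z-\E Z|\ge y]\le2\exp(-2y^2/(c^2N))$.
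\end{theorem}

\begin{theorem}\label{lll}
Suppose that each of $n$ events has probability at most $1/(\ee(D+1))$ and is
mutually independent of all but at most $D$ of the others, where $D\ge1$.
Then with probability at least $2^{-n}$ none of them occurs.
\end{theorem}

The next three facts are due to K\H{o}nig, Ore and Gale, respectively; see
\cite{Sch}.

\begin{theorem}\label{classical}
\begin{enumerate}
\item[(a)] A regular bipartite graph decomposes into perfect matchings.
\item[(b)] Let $f\ge0$ be an integer function on a bipartite graph with parts
$A,B$, with $f(A)=f(B)$. There is an $f$-factor if
$e(S,S')\ge f(S)+f(S')-f(A)$ for all $S\subseteq A$ and $S'\subseteq B$.
\item[(c)] Let $f$ be an integer function with sum zero on the vertices of a
digraph. If at least $f(S)$ arcs leave every vertex set $S$, then some set of
arcs has outdegree minus indegree equal to $f(v)$ at every $v$.
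\end{enumerate}
\end{theorem}

\begin{lemma}\label{thin}
A nonempty graph $G$ of maximum degree at most $D$ decomposes into at most
$2D$ matchings. For each integer $0\le\ell\le e(G)$, it has a subgraph with
$\ell$ edges and maximum degree at most $\lceil2D\ell/e(G)\rceil$.
\end{lemma}

\begin{proof}
Color the edges greedily, and take edges from the largest matchings first.
\end{proof}

\begin{lemma}\label{split}
Fix $C$ and $L$, and let $d$ be sufficiently large. In a graph of maximum
degree at most $Cd$, every vertex set $U$ has a partition $U_1,\dots,U_L$,
with sizes differing by at most one, such that
$d_{U_i}(v)=d_U(v)/L\pm d^{2/3}$ for all $i$ and all vertices $v$.
\end{lemma}

\begin{proof}
Divide $U$ into blocks of size $L$ and at most one smaller block. Map the
blocks independently to $[L]$ by uniformly random injections. By
Theorem~\ref{chernoff}, the conclusion fails at $v$ with probability at most
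$2L\exp(-2d^{1/3}/C)$. This event depends only on the blocks containing a
neighbor of $v$, so Theorem~\ref{lll} applies with $D=LC^2d^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:pseudo}}\label{sec:pseudo}

We begin with three consequences of uniformity.

\begin{lemma}\label{expand}
Fix $\alpha>0$ and a positive integer $C$. If $\beta$ is sufficiently small,
then every $(d,\beta)$-uniform graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] If $\delta(G[A,B])\ge\alpha d$, then $G[A,B]$ has an $f$-factor
for every $f:A\cup B\to[C]$ with $f(A)=f(B)$.
\item[(b)] If $\delta(G[A,B])\ge\alpha d$, then every partition $(S,\bar S)$
of $A\cup B$ is crossed by at least $\beta d\min\{|S|,|\bar S|\}$ edges of
$G[A,B]$.
\item[(c)] If $G$ has maximum degree at most $Cd$ and
$\delta(G[U])\ge\alpha d$, then $G[U]$ has an $f$-factor for every
$f:U\to[C]$ with $f(U)$ even.
\end{enumerate}
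\end{lemma}

\begin{proof}
(a) We check Theorem~\ref{classical}(b), assuming by symmetry that
$|S|\le|S'|$. The required number of edges is
$f(S)-f(B\setminus S')\le C|S|$. We may assume it is positive, so
$|B\setminus S'|\le C|S|$. If $|S|\le\alpha n/(8C)$, the upper bound in the
definition of uniformity gives $e(S,B\setminus S')\le\alpha d|S|/2$, whence
$e(S,S')\ge\alpha d|S|/2\ge C|S|$. Otherwise the lower bound gives
$e(S,S')\ge(\alpha^2/(128C^2)-\beta)dn\ge Cn$.

(b) If fewer edges cross, then
$e(S\cap A,S\cap B)\ge(\alpha-\beta)d|S|/2$. By the upper bound,
$|S\cap A||S\cap B|\ge\alpha n|S|/8$, so both sets have size at least
$\alpha n/8$. The same holds for $\bar S$. Hence
$e(S\cap A,\bar S\cap B)\ge(\alpha^2/128-\beta)dn\ge\beta dn$, a
contradiction.

(c) Apply Lemma~\ref{split} with $L=2C+2$. Start with $A=U_1$ and $B=U_2$,
and add the other vertices of $U$ one at a time to the side with smaller
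$f$-sum. Their total exceeds the initial difference, so we finish with, say,
$f(A)-f(B)=2j\in[0,C]$. Greedily choose a matching of $j$ edges in $A$, lower
$f$ by one at its ends, and discard the vertices where $f$ becomes zero. Now
apply (a) with $\alpha/(2L)$ in place of $\alpha$.
\end{proof}

We call the vertices of $T$ \emph{roles}. A map $\psi:U\to V(T)$ is
\emph{balanced} if every role has $|U|/t$ preimages. An edge $uv$ \emph{fits}
$\psi$ if $\psi(u)\psi(v)\in E(T)$. For a balanced map $\psi$ on $V$, a
\emph{$\psi$-factor} consists of a perfect matching between $\psi^{-1}(x)$
and $\psi^{-1}(y)$ for each $xy\in E(T)$. Since $T$ is a tree, this is a
$T$-factor, in which $v$ has degree $d_T(\psi(v))$. A small number of such
factors can be found greedily.

\begin{lemma}\label{few}
Fix $\alpha>0$ and let $\beta$ be sufficiently small. Let $G$ be
$(d,\beta)$-uniform, let $r\le\beta d$, and let $\psi_1,\dots,\psi_r$ be
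balanced maps on $V$. Let $M_1,\dots,M_r$ be edge-disjoint, possibly empty,
matchings in $G$ such that $M_i$ fits $\psi_i$. Suppose that for all $i$ and
$x$, every vertex has at least $\alpha d$ neighbors in
$\psi_i^{-1}(x)\setminus V(M_i)$, except possibly those vertices of $M_i$
which $\psi_i$ maps to leaves. Then $G$ has edge-disjoint $\psi_i$-factors
$F_i\supseteq M_i$, $i\in[r]$.
\end{lemma}

\begin{proof}
To construct $F_i$, delete the earlier factors and the later matchings. This
removes at most $t\beta d$ edges at each vertex. For $xy\in E(T)$, remove
from $\psi_i^{-1}(x)$ and $\psi_i^{-1}(y)$ the ends of the edges of $M_i$
between them. The two remaining sets have equal size and contain no excepted
vertex. The graph between them has minimum degree at least $\alpha d/2$, so
it has a perfect matching by Lemma~\ref{expand}(a).
\end{proof}

We shall decide in advance how often each vertex plays each role. A
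\emph{$k$-list} is a multiset of $k$ roles, also viewed as a nonnegative
integer vector $z=(z_x)$ with sum $k$. The \emph{weight} of a vector $z$ is
$\sum_xz_xd_T(x)$. Let $\Lambda$ be the lattice of integer vectors whose sum
and weight are both zero.

\begin{lemma}\label{lists}
There is $C_0=C_0(T)$ such that the following hold whenever
$w\equiv k\pmod g$.
\begin{enumerate}
\item[(a)] Some integer vector with sum $k$ and weight $w$ has all entries
$k/t\pm(|w-\mu k|+C_0)$.
\item[(b)] If $K\ge0$ and $k+t^2(K+C_0)\le w\le\Delta k-t^2(K+C_0)$, then
some $k$-list of weight $w$ has all entries at least $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
An integer vector with sum $k$ and weight $w$ exists: solve
$\sum_xz_x(d_T(x)-1)=w-k$, and correct the sum at a leaf. These vectors form
a coset of $\Lambda$, and $\Lambda$ spans the real vectors with sum and
weight zero. So every real vector with sum $k$ and weight $w$ is within a
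constant $C_0$ of an integer one, in each entry. For (a), round the vector
obtained from $(k/t,\dots,k/t)$ by moving $(w-\mu k)/(\Delta-1)$ from a leaf
to a role of degree $\Delta$. For (b), give $c=K+C_0$ to every role. Since
$k-tc\le w-2(t-1)c\le\Delta(k-tc)$, the remaining $k-tc$ can be shared between
a leaf and a role of degree $\Delta$ so that the weight is $w$. Now round.
\end{proof}

\begin{lemma}\label{order}
Let $\gamma=1/(20t^3)$, let $n=|V|$ be large, and let $2\le r\le n$. Suppose
that each $v\in V$ has an $r$-list $z(v)$, with $\sum_vz_x(v)=rn/t$ for every
$x$. Suppose also that $z_x(v)=(1/t\pm\gamma)r$ for all $x$ and all $v$
outside a set $Z$ of size at most $\gamma n$. Then any orderings of the lists
in $Z$ extend to orderings $\psi_1(v),\dots,\psi_r(v)$ of all the lists, such
that every $\psi_i$ is balanced.
\end{lemma}

\begin{proof}
Order the lists outside $Z$ independently and uniformly at random. By
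Theorem~\ref{chernoff} and a union bound, we may fix an outcome with two
properties. First, all the numbers $E_{i,x}=|\psi_i^{-1}(x)|-n/t$ are at most
$3\gamma n$ in absolute value. Second, for all $i\ne j$ and $x\ne0$, at least
$n/(2t^2)$ vertices $v\notin Z$ have $\psi_i(v)=x$ and $\psi_j(v)=0$.

As long as $E_{i,x}>0>E_{j,x}$ for some $i,j$ and $x\ne0$, take such a vertex
$v$ and exchange $\psi_i(v)$ with $\psi_j(v)$. Each map is changed at most
$3t\gamma n$ times, and $6t\gamma n<n/(2t^2)$, so a suitable vertex is always
available. Since $\sum_iE_{i,x}=0$, at the end $E_{i,x}=0$ for all $x\ne0$,
and hence also for $x=0$.
\end{proof}

We now come to the main lemma. It includes an exceptional set $X$, which will
be needed for random graphs. A \emph{marking} of a graph assigns a role,
called a mark, to each end of each edge, so that the two marks on an edge are
adjacent in $T$.

\begin{lemma}\label{main}
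There is $\e=\e(T)>0$ such that the following holds. Let $H$ be a
$(d,\e)$-uniform graph on $V$ with $k\nu$ edges, where $k$ is an integer, and
let $X\subseteq V$. Suppose that
\begin{enumerate}
\item[\textbf{F1}] $|X|\le\e n$, and $d_X(v)\le\e d$ for every $v\in V$;
\item[\textbf{F2}] every $v\notin X$ has $d(v)=(1\pm\e)d$ and
$d(v)\equiv k\pmod g$;
\item[\textbf{F3}] for some marking of $H[X]$, every $v\in X$ has a $k$-list
of weight $d(v)$ which contains the multiset of marks at $v$.
\end{enumerate}
Then $H$ decomposes into $k$ edge-disjoint $T$-factors.
\end{lemma}

\begin{proof}
Let $\gamma=1/(20t^3)$, $L=10t^2/\gamma$ and $\alpha=1/(8L)$. Choose
$\beta\le\alpha/t$ so that Lemmas~\ref{expand} (with $C=1$) and \ref{few} hold
with $2t\beta$ in place of $\beta$. Then choose a sufficiently large integer
$m$, put $\eta=t^{-m}$, and finally take $\e$ sufficiently small. Implicit
constants in this proof depend only on $T$. It will be important that $\eta$
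is much smaller than $m^{-6}$.

Degrees in $X$ lie between $k$ and $\Delta k$, and the sum of all degrees is
$\mu kn$. Hence $\mu k=(1\pm O(\e))d$. In particular $d/2\le k\le0.8d$, all
degrees lie in $[d/2,td]$, and $n$ is large. Put
\[
 N=m\,t!,\qquad s=\floor{(1-\beta)k/N},\qquad
 q=\lceil60t^2\eta d\rceil,\qquad r=k-Ns-tq,
\]
so that $\beta d/3\le r\le\beta d$. We will remove $r$ factors to correct the
degrees, and $tq$ more to cover some inconvenient edges. The rest of $H$ will
be split into $N$ blow-ups of $T$, each yielding $s$ factors.

Apply Lemma~\ref{split} with $t^m$ parts, and add $X$ and fewer than $t$
other vertices to one part. This gives a set $Y\supseteq X$ with
\[
 t\mid|Y|,\qquad \eta n/2\le|Y|\le2\eta n,\qquad
 d_Y(v)\le2t\eta d\quad(v\in V).
\]
Apply the lemma again to $V\setminus Y$ with $L$ parts, and name $4t^2$ of
the parts $W_{j,x}$, where $j\in[4t]$ and $x\in V(T)$. Their union has size
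at most $\gamma n/2$, and every vertex has at least $2\alpha d$ neighbors in
each of them.

\medskip\noindent\textbf{Step 1: choosing the lists.}
For $v\in X$, let $z(v)$ be the list in \textbf{F3}. For $v\notin X$,
Lemma~\ref{lists}(a) gives a $k$-list $z(v)$ of weight $d(v)$ with entries
$k/t\pm O(\e d)$. Since $e(H)=k\nu$, the vector
$(kn/t,\dots,kn/t)-\sum_vz(v)$ lies in $\Lambda$. Its coefficients in a fixed
basis of $\Lambda$ are $O(\e dn)$. Share each coefficient as evenly as
possible among the vertices outside $X$, and add the resulting lattice
vectors to their lists. These lists keep their sums and weights, their
entries are still $k/t\pm O(\e d)$, and now $\sum_vz_x(v)=kn/t$ for every $x$.

Extend the marking to $H[Y]$, so that every new mark at a vertex $v\in X$ is
a most frequent role of $z(v)$. No vertex has more than $2t\eta d$ marks, so
for every $v\in Y$ the list $z(v)$ contains the marks at $v$.

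Let $w_0=tq$ and $w_1=\dots=w_m=t!\,s$. These numbers are at most $d/m$ and
sum to $k-r$. We define balanced maps $\rho_0,\dots,\rho_m$ on $Y$. For
$v\in X$, set aside the marks at $v$, and for $j=0,\dots,m$ in turn remove
$w_j$ copies of a single role $\rho_j(v)$ from the rest of $z(v)$. This is
possible because at least $r-2t\eta d\ge td/m$ elements always remain. To
define $\rho_j$ on $Y\setminus X$, fix a balanced map $\rho$ on $Y$, start
from its cyclic shift $\rho+j$, and overwrite the values on $X$. Then restore
balance by changing at most $|X|$ values on $Y\setminus X$. As
$|Y|/t\ge(m+2)|X|$, we can change different vertices for different $j$. Thus
for $v\in Y\setminus X$, each role occurs $m/t\pm O(1)$ times among the
$\rho_j(v)$.

For $v\in Y$, obtain $z'(v)$ from $z(v)$ by removing $w_j$ copies of
$\rho_j(v)$ for each $j$. For $v\notin Y$, remove instead $(k-r)/t$ copies of
every role; this number is an integer. For $v\notin X$, the entries of
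$z'(v)$ are $r/t\pm O(d/m)=(1/t\pm\gamma)r$. So all the $z'(v)$ are
$r$-lists, they contain the marks, and $\sum_vz'_x(v)=rn/t$ for every $x$.

\medskip\noindent\textbf{Step 2: the first $r$ factors.}
Decompose $H[Y]$ into matchings $M_1,\dots,M_r$, some of them empty. For
$v\in Y$, order $z'(v)$ so that whenever an edge of $M_i$ contains $v$, the
$i$th term is the mark of that edge at $v$. For $v\in W_{j,x}$, order $z'(v)$
so that the $i$th term is $x$ whenever $i\equiv j\pmod{4t}$.
Lemma~\ref{order} extends these orderings to balanced maps
$\psi_1,\dots,\psi_r$. Each set $\psi_i^{-1}(x)\setminus V(M_i)$ contains some
$W_{j,x}$, so Lemma~\ref{few} gives edge-disjoint $\psi_i$-factors covering
$H[Y]$.

Delete these factors to obtain $H_1$. This graph is $(d,2t\beta)$-uniform, it
has no edges inside $Y$, and every vertex has at least $\alpha d$ neighbors
in each $W_{j,x}$. Moreover,
\begin{equation}\label{eq:H1}
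 d_{H_1}(v)=\mu(Ns+tq)\quad(v\notin Y),\qquad
 d_{H_1}(v)=\sum_{j=0}^mw_jd_T(\rho_j(v))\quad(v\in Y).
\end{equation}

\medskip\noindent\textbf{Step 3: random blow-ups.}
A \emph{color} is a pair $\kappa=(j,\pi)$, where $j\in[m]$ is its
\emph{level} and $\pi$ is a permutation of $V(T)$. There are $N$ colors.

\begin{procedure}\label{proc}
Fix a partition of $V\setminus Y$ into blocks of size $t$. Make all the
following choices independently and uniformly.
\begin{enumerate}
\item[\textbf{P1}] For each $j\in[m]$, define
$\sigma_j:V\setminus Y\to V(T)$ by choosing a bijection on every block. For
$\kappa=(j,\pi)$, let $\chi_\kappa$ be the balanced map equal to
$\pi\circ\sigma_j$ on $V\setminus Y$ and to $\rho_j$ on $Y$.
\item[\textbf{P2}] For each edge of $H_1$, choose an ordering of the colors.
Give the edge the first color $\kappa$ such that it fits $\chi_\kappa$,
leaving it uncolored if there is none.
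\item[\textbf{P3}] For each edge of $H_1$, choose one of the $N$ colors as
its \emph{spare}.
\end{enumerate}
\end{procedure}

A \emph{dart} is a triple $a=(\kappa,x,y)$ with $xy\in E(T)$. It has color
$\kappa(a)=\kappa$, the same level as $\kappa$, and reverse
$\bar a=(\kappa,y,x)$. Put $V_a=\chi_\kappa^{-1}(x)$. If $v\in V_a$, we say
that $a$ is a dart \emph{at} $v$, and let $\deg_a(v)$ count the edges of
color $\kappa$ from $v$ to $V_{\bar a}$. Every colored edge at $v$ is counted
by exactly one dart at $v$. Our goal is to make every $\deg_a(v)$ equal to
$s$. The number $\omega(v)$ of darts at $v$ is $\mu N$ if $v\notin Y$, and
$t!\sum_{j=1}^md_T(\rho_j(v))$ if $v\in Y$. Hence \eqref{eq:H1} gives
$d_{H_1}(v)=s\omega(v)+O(\eta d)$.

For darts $a,b$ of different levels, put $P=V_a\cap V_b$ and
$Q=V_{\bar a}\cap V_{\bar b}$. The edges of $H_1[P,Q]$ fit both
$\chi_{\kappa(a)}$ and $\chi_{\kappa(b)}$. Define a digraph $D_{ab}$ on
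$P\cup Q$ as follows. Edges with color $\kappa(b)$ and spare $\kappa(a)$ are
directed from $P$ to $Q$, and edges with color $\kappa(a)$ and spare
$\kappa(b)$ are directed from $Q$ to $P$.

We claim that some outcome of Procedure~\ref{proc} has the following
properties.
\begin{enumerate}
\item[(i)] At most $5t\eta d$ edges at each vertex are uncolored.
\item[(ii)] $\deg_a(v)=s\pm O(\eta d)$ whenever $v\in V_a$.
\item[(iii)] For darts $a,b,c$ of three different levels, every vertex has at
least $d/(4t^3)$ neighbors in $V_a\cap V_b\cap V_c$ in the graph $H_1$.
\item[(iv)] All indegrees and outdegrees in each $D_{ab}$ are at least
$d/(4t^2N^2)$.
\item[(v)] If a partition $(S,\bar S)$ of the vertex set of some $D_{ab}$ is
crossed by $y\ge\eta dn$ edges of $H_1[P,Q]$, then at least $y/(2N^2)$ arcs go
from $S$ to $\bar S$.
\end{enumerate}

Fix $v$, and condition on the choices for its block, if it has one. Call a
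neighbor $u$ of $v$ \emph{free} if it lies neither in $Y$ nor in that block.
At most $2t\eta d+t$ neighbors are not free, and at least $d/3$ are free. For
a free neighbor $u$, the values $\sigma_j(u)$ are independent and uniform.

If $v\in Y$, then $vu$ fits exactly $\omega(v)/t$ of the maps $\chi_\kappa$,
whatever these values are. So each dart at $v$ counts $vu$ with probability
$1/\omega(v)$. If $v\notin Y$, then $vu$ fits $2(t-1)!$ maps of each level $j$
with $\sigma_j(u)\ne\sigma_j(v)$, and no others. It is therefore uncolored
with probability $t^{-m}=\eta$, and a given dart at $v$ counts it with
probability
\[
 \frac1t\,\E\left[\frac1{2(t-1)!\,\big(1+\Bin(m-1,1-1/t)\big)}\right].
\]
This does not depend on the dart, so it equals $(1-\eta)/\omega(v)$. In
either case, $u$ lies in a given set of the form in (iii) with probability
$t^{-3}$. If $v$ is a vertex of $D_{ab}$, then $vu$ is an arc of $D_{ab}$ in a
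given direction with probability at least $t^{-2}N^{-2}$.

It follows that (i)--(iv) hold at $v$ provided that each relevant count of
free neighbors is within $\eta d$ of its mean. Different blocks contribute
independently, and each contributes at most $t$. By Theorem~\ref{chernoff},
the failure probability at $v$ is $O(m^3)\exp(-2\eta^2d/t^3)$. This failure
is determined by the choices for the edges at $v$ and for the blocks
containing $v$ or a neighbor of $v$. So Theorem~\ref{lll} applies with
$D=O(d^2)$, and (i)--(iv) hold with probability at least $2^{-n}$. Given the
maps $\sigma_j$, the crossing edges in (v) independently become arcs from $S$
to $\bar S$, each with probability at least $N^{-2}$. Thus (v) fails with
probability at most $O(m^2)2^n\exp(-\eta dn/(8N^2))<2^{-n}$. This proves the
claim, and we fix such an outcome.

Every partition $(S,\bar S)$ of the vertex set of any $D_{ab}$ now satisfies
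\begin{equation}\label{eq:cut}
 \#\{\text{arcs from $S$ to $\bar S$}\}\ge
 \frac{\beta d}{N^2}\min\{|S|,|\bar S|\}.
\end{equation}
Indeed, let $S^*$ be the smaller side. If $|S^*|\le n/(32t^2N^2)$, then the
$(d,\e)$-uniformity of $H$ shows that $S^*$ spans at most
$d|S^*|/(8t^2N^2)$ arcs. Then \eqref{eq:cut} follows from (iv), by summing
outdegrees if $S^*=S$ and indegrees otherwise. For larger $S^*$, note that
$\delta(H_1[P,Q])\ge\alpha d$ by (iii). Lemma~\ref{expand}(b) gives at least
$2t\beta d|S^*|\ge\eta dn$ crossing edges, and (v) applies.

\medskip\noindent\textbf{Step 4: covering the uncolored edges.}
No uncolored edge meets $Y$. By (i), these edges decompose into at most
$10t\eta d$ matchings. Each edge avoids $\bigcup_xW_{j,x}$ for some
$j\in[3]$. Split every matching into three accordingly, and split each of
these as evenly as possible into $2t$ pieces. Allowing empty pieces, we get
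exactly $q$ matchings, each with at most $n/(3t)$ edges.

Consider one of them, $M$, which avoids $\bigcup_xW_{j,x}$. Send the two ends
of each edge of $M$ to a fixed pair of adjacent roles, and send $W_{j,x}$ to
$x$ for every $x$. No role has been used more than
$n/(3t)+\gamma n\le(n-|Y|)/t$ times, so this extends to a balanced map $\psi$
on $V\setminus Y$. Extend each of the $t$ shifts $\psi+i$ to $V$ by using
$\rho_0$ on $Y$. Associate $M$ with the shift $i=0$, and the empty matching
with the others.

Apply Lemma~\ref{few} in $H_1$ to all $tq$ of these maps, and delete the
resulting factors to obtain $H_2$. A vertex $v\notin Y$ loses exactly
$\mu tq$ edges, and a vertex $v\in Y$ loses exactly $w_0d_T(\rho_0(v))$. So
every edge of $H_2$ is colored, and $d_{H_2}(v)=s\omega(v)$ for all $v$.
From now on, $\deg_a$ and $D_{ab}$ refer to $H_2$. Each vertex has lost
$O(\eta d)$ edges, so (ii) still holds, and \eqref{eq:cut} holds with
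$\beta/2$ in place of $\beta$.

\medskip\noindent\textbf{Step 5: planning the exchanges.}
For $v\in V_a$, let $h_a(v)=s-\deg_a(v)=O(\eta d)$. We have
\begin{equation}\label{eq:h}
 \sum_{a\text{ at }v}h_a(v)=0\quad\text{for every $v$},\qquad
 h_a(V_a)=h_{\bar a}(V_{\bar a})\quad\text{for every $a$}.
\end{equation}
The first identity says that $d_{H_2}(v)=s\omega(v)$, and the second holds
because $|V_a|=|V_{\bar a}|$.

Let $\Gamma$ be the complete $m$-partite graph on the $O(m)$ darts, whose
parts are the levels. A \emph{flow} is an antisymmetric integer function
$\Phi$ on the ordered pairs of adjacent darts. Its \emph{divergence} at $a$
is $\sum_b\Phi(a,b)$. By routing along a spanning tree, any integer function
with sum zero on a connected subgraph is the divergence of a flow on that
subgraph, with values bounded by the $\ell_1$-norm of the function.

We construct flows $\Phi_v$, for $v\in V$, such that $\Phi_v$ is supported on
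pairs of darts at $v$ and
\begin{equation}\label{eq:flows}
 \sum_b\Phi_v(a,b)=h_a(v),\qquad
 \sum_v\Phi_v(a,b)=\sum_v\Phi_v(\bar a,\bar b),\qquad
 \Phi_v(a,b)=O(m^4\eta d).
\end{equation}
There are darts of every level at $v$, so the darts at $v$ induce a connected
subgraph of $\Gamma$. By \eqref{eq:h}, it carries a flow $\Phi_v^0$ with
divergence $h_a(v)$ and values $O(m\eta d)$.

Next, choose one dart from each pair $\{a,\bar a\}$. The chosen darts induce
a connected subgraph, and by \eqref{eq:h} the numbers $h_a(V_a)$ sum to zero
over them. Take a flow on this subgraph with divergence $h_a(V_a)$, and add a
copy of it on the reversed darts. The result $\Phi^*$ has divergence
$h_a(V_a)$ at every dart, has values $O(m\eta dn)$, and satisfies
$\Phi^*(a,b)=\Phi^*(\bar a,\bar b)$.

The flow $\Phi^*-\sum_v\Phi_v^0$ has divergence zero, so it is a sum of
$O(m^3\eta dn)$ unit flows around cycles. Cutting along chords writes each
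cycle as a sum of $O(m)$ induced cycles. An induced cycle of $\Gamma$ is
either a triangle, or a $4$-cycle within two levels. In the latter case it is
the sum of four triangles through a dart of a third level. Hence
$\Phi^*-\sum_v\Phi^0_v$ is a sum of $O(m^4\eta dn)$ unit flows around
triangles.

For a triangle $abc$, property (iii) and the maximum degree bound give
$|V_a\cap V_b\cap V_c|\ge n/(4t^4)$. Share the copies of each oriented
triangle as evenly as possible among the vertices of this set. Let $\Phi_v$
be $\Phi_v^0$ plus the triangles given to $v$. Each vertex receives
$O(m^4\eta d+m^3)=O(m^4\eta d)$ triangles, divergences are unchanged, and
$\sum_v\Phi_v=\Phi^*$. This proves \eqref{eq:flows}.

\medskip\noindent\textbf{Step 6: making the exchanges.}
Choose one ordered pair from each class
$\{(a,b),(b,a),(\bar a,\bar b),(\bar b,\bar a)\}$ of adjacent darts. The
corresponding digraphs $D_{ab}$ are edge-disjoint, since the ends, color and
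spare of an edge determine its class. On $D_{ab}$, define
\[
 f(v)=\Phi_v(a,b)\quad(v\in P),\qquad
 f(u)=-\Phi_u(\bar a,\bar b)\quad(u\in Q).
\]
By \eqref{eq:flows}, $f$ has sum zero, and so
\[
 f(S)\le O(m^4\eta d)\min\{|S|,|\bar S|\}
 \le\frac{\beta d}{2N^2}\min\{|S|,|\bar S|\}.
\]
By Theorem~\ref{classical}(c), some set of arcs has outdegree minus indegree
equal to $f$. Recolor each of these arcs with its spare.

Recoloring an arc from $v\in P$ to $u\in Q$ raises $\deg_a(v)$ and
$\deg_{\bar a}(u)$ by one, and lowers $\deg_b(v)$ and $\deg_{\bar b}(u)$ by
one. An arc from $u$ to $v$ has the opposite effect. The total changes in
these four quantities are therefore $\Phi_v(a,b)$, $\Phi_u(\bar a,\bar b)$,
$\Phi_v(b,a)$ and $\Phi_u(\bar b,\bar a)$. After every class has been treated,
each $\deg_a(v)$ has changed by $\sum_b\Phi_v(a,b)=h_a(v)$, and so equals $s$.

Thus the edges of color $\kappa$ form an $s$-regular bipartite graph between
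$\chi_\kappa^{-1}(x)$ and $\chi_\kappa^{-1}(y)$ for each $xy\in E(T)$. By
Theorem~\ref{classical}(a), they decompose into $s$ factors. Altogether we
have decomposed $H$ into $r+tq+Ns=k$ factors.
\end{proof}

To use Lemma~\ref{main}, we must first delete edges so that the divisibility
conditions hold.

\begin{lemma}\label{trim}
Fix $\alpha>0$ and a positive integer $C$, and let $\beta$ be sufficiently
small. Let $G$ be $(d,\beta)$-uniform with maximum degree at most $Cd$, and
let $\ell=e(G)-k\nu$. Suppose that $U$ contains every vertex with
$d(v)\not\equiv k\pmod g$, and that $\delta(G[U])\ge\alpha d$. For $v\in U$,
let $f_0(v)\in\{1,\dots,g\}$ be congruent to $d(v)-k$. If
$f_0(U)\le2\ell\le C|U|$, then $G[U]$ has a subgraph with $\ell$ edges and
maximum degree at most $C+2g$ whose deletion makes every degree congruent to
$k$.
\end{lemma}

\begin{proof}
Since $g$ divides $\sum_x(d_T(x)-1)=t-2$, we have $2\nu\equiv n\pmod g$.
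Hence $2\ell\equiv\sum_v(d(v)-k)\equiv f_0(U)$. Add multiples of $g$ to the
values of $f_0$, as evenly as possible, to get a function $f\le C+2g$ with
$f(U)=2\ell$. Now apply Lemma~\ref{expand}(c).
\end{proof}

\begin{lemma}\label{slack}
Let $\xi>0$ be sufficiently small in terms of $T$, and let $G$ be
$(d,\xi)$-uniform with $gn/2\le e(G)-k\nu\le\xi dn$. Let $X$ be an independent
set of at most $\xi n$ vertices, each of degree $k$. If every $v\notin X$ has
$d(v)=(1\pm\xi)d$ and $d_X(v)\le\xi d$, then $\tau(G)\ge k$.
\end{lemma}

\begin{proof}
Summing degrees shows that $k\le d$. The graph $G-X$ has at least $dn/4$
edges. By Lemma~\ref{thin}, we can delete from it a subgraph of maximum degree
$O(\xi d)$ so that $k\nu+\lceil gn/2\rceil$ edges remain in all. Apply
Lemma~\ref{trim} with $U=V\setminus X$, $\alpha=1/2$ and $C=2g$. The resulting
graph satisfies the hypotheses of Lemma~\ref{main}, where each vertex of $X$
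has a list consisting of $k$ copies of a leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
The conditions for a decomposition are necessary by \eqref{eq:nec}, and
sufficient by Lemma~\ref{main} with $X=\emptyset$. Lemma~\ref{slack}, with
$X=\emptyset$ and $k=\floor{e(G)/\nu}-g$, gives the general lower bound. If
$g=1$, use Lemma~\ref{thin} to delete a subgraph of bounded maximum degree so
that $\floor{e(G)/\nu}\nu$ edges remain, and apply Lemma~\ref{main}.
\end{proof}

Finally, we check that Theorem~\ref{thm:pseudo} covers the $(\e,p)$-regular
graphs of \cite{BFKL}. These have degrees at least $(1-\e)np$ and co-degrees
at most $(1+\e)np^2$. Let $\e$ be small and $d=np\ge1/\e$. Counting paths of
length two from $v$ gives $d(v)((1-\e)d-1)\le(1+\e)d^2$, so
$d(v)\le(1+4\e)d$. For any vertex set $S$, expanding the square gives
\[
 \sum_v(d_S(v)-p|S|)^2\le2d|S|+3\e np^2|S|^2\le5\e d^2|S|.
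\]
By Cauchy--Schwarz, $e(S,S')=p|S||S'|\pm d\sqrt{5\e|S||S'|}$ for disjoint
$S,S'$. So the graph is $(d,2\sqrt\e)$-uniform.

\section{Proof of Theorem \ref{thm:near}}\label{sec:near}

Write $G=G_{n,p}$, $d=np$ and $\delta=\delta(G)$. By passing to subsequences,
we may treat different ranges of $p$ separately. If $d\le0.99\log n$, then
$\delta=0$ \whp, and Theorems~\ref{thm:near} and \ref{thm:exact} are trivial.
So assume that $d\ge0.99\log n$.

Fix $\beta$ for which Lemma~\ref{few} holds with $\alpha=1/(300t)$. Fix
$\xi<1/t$ which is small enough for Lemma~\ref{slack} and smaller than the
constant $\e$ of Lemma~\ref{main}. Let $J=\lceil2/(\xi\beta)\rceil$. Using an
independent uniform variable for each pair of vertices, generate
$G_1\subseteq\dots\subseteq G_J=G$ with $G_i$ distributed as $G_{n,ip/J}$, and
put $d_i=id/J$. Let $X$ be the set of vertices whose degree in some $G_i$ is
not $(1\pm\xi/2)d_i$. Degrees and neighbors refer to $G$ unless we say
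otherwise.

\begin{lemma}\label{random1}
There is a constant $K$ such that for every fixed integer $K'\ge0$, the
following hold \whp.
\begin{enumerate}
\item[\textbf{R1}] Each $G_i$ is $(d_i,o(1))$-uniform and has
$(1+o(1))d_in/2$ edges. All degrees are at most $10d$.
\item[\textbf{R2}] We have $d|X|=o(n)$, and $d_X(v)\le K$ for every $v$. If
$d\ge K\log n$, then $X=\emptyset$.
\item[\textbf{R3}] If $\delta>0$, no vertex of degree at most $\delta+K'$ has
a neighbor in $X$.
\item[\textbf{R4}] No two vertices of degree at most $d/100$ are within
distance $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge counts and the degree bound follow from Theorem~\ref{chernoff}. We
check that $G$ is $(d,\e)$-uniform for each small fixed $\e$; the same proof
works for $G_i$. Let $u=|S|+|S'|$. If $u\ge(\e/\ee)^2n$, each inequality fails
with probability $\ee^{-\Omega(dn)}$, and there are at most $3^n$ pairs
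$S,S'$. For smaller $u$ the lower bound is trivial, and
\[
 \Pr[e(S,S')\ge\e du]\le\Big(\frac{\ee u}{\e n}\Big)^{\e du}
 \le\Big(\frac un\Big)^{\e du/2}.
\]
There are at most $(2\ee n/u)^u$ such pairs, so a union bound proves
\textbf{R1}.

For some constant $c>0$ we have $\Pr[v\in X]\le\ee^{-cd}$, even after
conditioning on the variables of a bounded number of pairs. Once the pairs
inside a set of vertices have been exposed, these events are independent for
the vertices in the set. So $\E|X|\le n\ee^{-cd}$, and the expected number of
stars with $K$ leaves, all in $X$, is at most $nd^K\ee^{-cKd}$. This gives
\textbf{R2} for a large integer $K$. Similarly, as $I(0.01)>0.9$, the expected
number of paths violating \textbf{R4} is $O(nd^4\ee^{-1.8d})=o(1)$.

For \textbf{R3} we may assume that $d\le K\log n$. Let $B\sim\Bin(n-1,p)$ and
$B'\sim\Bin(n-2,p)$. Conditioning on the pair $uv$ shows that for any function
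$\varphi$ and $u\ne v$,
\begin{equation}\label{eq:cov}
 \operatorname{Cov}\big(\varphi(d(u)),\varphi(d(v))\big)
 =p(1-p)\big(\E\varphi(B'+1)-\E\varphi(B')\big)^2 .
\end{equation}
Let $\delta_0$ be the least integer such that
$\lambda=n\Pr[B\le\delta_0]\ge\log n$. By \eqref{eq:cov}, the number of
vertices of degree at most $\delta_0$ has variance at most
$\lambda+O(p\lambda^2)$. So $\delta\le\delta_0$ \whp, and we may assume that
$\delta_0\ge1$. Since $\Pr[B=i+1]\le2d\,\Pr[B=i]$ for $i\ge0$, the minimality
of $\delta_0$ gives
\begin{equation}\label{eq:low}
 n\Pr[B\le\delta_0+K']\le(1+2d)^{K'+1}\log n=n^{o(1)}.
\end{equation}
The expected number of edges joining a vertex of degree at most $\delta_0+K'$
to a vertex of $X$ is therefore at most $n^{o(1)}d\,\ee^{-cd}=o(1)$.
\end{proof}

We always take $K'\ge2K$. When $\delta>0$, properties \textbf{R2} and
\textbf{R3} then imply that
\begin{equation}\label{eq:outside}
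 \text{every vertex has at least $\delta$ neighbors outside $X$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:near}]
Assume \textbf{R1}--\textbf{R4}, and let
$k=\min\{\delta,\floor{e(G)/\nu}-g\}$. We may suppose that $k\ge1$.

First let $k\le\beta d$. Call a vertex \emph{small} if its degree is at most
$d/100$. Small vertices lie in $X$, so there are $o(n)$ of them. Choose and
number $k$ edges at each small vertex, and let $M_i$ consist of the edges
numbered $i$. By \textbf{R4}, the $M_i$ are edge-disjoint matchings, and no
vertex has more than two neighbors in $V(M_i)$. Lemma~\ref{split}, with $2t$
parts, gives disjoint sets $W_x$, $x\in V(T)$, of size at most $n/(2t)+1$,
such that every vertex which is not small has at least $d/(250t)$ neighbors
in each. Choose a balanced map $\psi_i$ which sends the small vertices to a
fixed leaf, their partners in $M_i$ to the neighbor of that leaf, and
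$W_x\setminus V(M_i)$ to $x$ for every $x$. Lemma~\ref{few} now gives $k$
edge-disjoint factors.

Now let $k>\beta d$, and let $i$ be least with $e(G_i)\ge(k+g)\nu$. Since
$\nu\ge2n/3$, property \textbf{R1} gives $d_i\ge\beta d$ and
\[
 2gn/3\le e(G_i)-k\nu\le dn/J\le\xi d_in/2 .
\]
Form $G'$ from $G_i$ by deleting all edges that meet $X$, and then joining
each $v\in X$ to exactly $k$ of its $G$-neighbors outside $X$. This is
possible by \eqref{eq:outside}. The number of edges changes by
$O(d|X|)=o(n)$. Each vertex outside $X$ meets at most $K$ changed edges, and
every added edge has an end outside $X$. Thus $G'$ is $(d_i,\xi)$-uniform,
and its degrees outside $X$ are $(1\pm\xi)d_i$. By Lemma~\ref{slack},
$\tau(G)\ge\tau(G')\ge k$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

We keep the notation of Section~\ref{sec:near}. What remains is the case in
which fewer than $g\nu$ edges may be discarded. For this we need some
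information about the residues of the degrees. All congruences are modulo
$g$, and $R_j=R_j(G)$.

\begin{lemma}\label{random2}
There is $c_1=c_1(T)>0$ such that if $d\ge6\log n$ and $K'$ is fixed, then the
following hold \whp.
\begin{enumerate}
\item[\textbf{R5}] If $d\le K\log n$, then at most $n^{0.4}$ vertices have
degree at most $\delta+K'$ or at least $1.49d$, and
$|2(e(G)-j\nu)-R_j|\ge\sqrt n$ for every integer $j$.
\item[\textbf{R6}] If $g\ge2$ and $p\le1-n^{-1/3}$, then for every $j$, each
vertex has at least $d/20$ neighbors $u$ with $d(u)\not\equiv j$.
\item[\textbf{R7}] If $g\ge2$ and $p>1-n^{-1/3}$, then $\delta=n-o(n)$, and
whenever $2(e(G)-j\nu)\ge R_j$, the number $e(G)-j\nu$ is either zero or at
least $c_1n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta\ne1$ is a $g$th root of unity, then
$|1-p+p\zeta|^2=1-2p(1-p)(1-\operatorname{Re}\zeta)$. So every binomial
variable $B$ satisfies
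\begin{equation}\label{eq:fourier}
 |\E\zeta^B|\le\exp(-c_2\Var B),
\end{equation}
where $c_2>0$ depends only on $g$. In particular, the residue of $B$ is
asymptotically uniform when $\Var B\to\infty$.

The first part of \textbf{R5} follows from \eqref{eq:low} (here
$\delta_0\ge1$), the inequality $6I(1.49)>0.62$, and Markov's inequality. For
the second part, \eqref{eq:cov} and \eqref{eq:fourier} give
$\Var R_j=O(n)+o(n^2p)=o(nd)$. As $R_j$ depends only on the residue of $j$,
\whp\ $R_j=\E R_j+o(\sqrt{nd})$ for all $j$. Also, $e(G)$ is \whp\ within $n$
of its mean. A violation of \textbf{R5} would then put $e(G)$ in one of
$O(1)$ deterministic intervals of length $o(\sqrt{nd})$. This has probability
$o(1)$, because the binomial variable $e(G)$ takes each value with probability
$O(1/\sqrt{nd})$.

For \textbf{R6}, fix $v$ and expose its edges. With probability $1-o(1/n)$ it
has at least $n(1-p)/2$ non-neighbors. Expose all other pairs, except those
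joining a neighbor of $v$ to a non-neighbor. The unexposed parts of the
degrees of the neighbors are independent binomial variables, with variance at
least $np(1-p)^2/2\to\infty$. So the neighbors independently have degree not
congruent to $j$, each with probability at least $0.49$. The failure
probability for $v$ and $j$ is thus at most
\[
 o(1/n)+\Pr[\Bin(n-1,0.49p)\le d/20]\le o(1/n)+\ee^{-0.3d}=o(1/n).
\]

In \textbf{R7}, the minimum degree bound follows from Theorem~\ref{chernoff}.
Suppose first that $n(1-p)\ge1/(4t)$. Since
$\Pr[B\equiv j]\le(1+|\E\zeta^B|)/2$, inequality \eqref{eq:fourier} gives
$\E R_j=\Omega(n)$. By \eqref{eq:cov}, $\Var R_j=o(n^2)$. So \whp\
$R_j\ge2c_1n$ for all $j$, which suffices. If instead $n(1-p)<1/(4t)$, then
\whp\ $G$ has at most $n/(4t)$ non-edges. The number $\binom n2-j\nu$ is an
integer multiple of $n/(2t)$. Hence $e(G)-j\nu$, if nonnegative, is either
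zero or at least $n/(4t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $k$ be the integer described in the theorem. Its defining conditions are
necessary for the existence of $k$ edge-disjoint factors, so $\tau(G)\le k$.
If $k\le\floor{e(G)/\nu}-g$, we are done by Theorem~\ref{thm:near}. Otherwise
\[
 0\le\ell:=e(G)-k\nu<g\nu,\qquad\text{and so}\qquad
 \delta\ge k=(1+o(1))d/\mu>d/2 .
\]
If $d\le6\log n$, then Stirling's formula gives
\[
 n\Pr[\Bin(n-1,p)\le d/2]\ge n\ee^{-(I(1/2)+o(1))d}\ge n^{0.07},
\]
and the second moment argument in Lemma~\ref{random1} shows that
$\delta\le d/2$ \whp. We may therefore assume that $d\ge6\log n$ and that
\textbf{R1}--\textbf{R7} hold, for a sufficiently large constant $K'$.

In each case below we obtain a graph $H$ by deleting $\ell$ edges from $G$,
only $O(1)$ of them at each vertex outside $X$. Then $H$ is
$(d,o(1))$-uniform, it satisfies \textbf{F1}, and its degrees outside $X$ are
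$(1\pm\xi)d$. To finish by Lemma~\ref{main}, we need only check the
congruences in \textbf{F2} and condition \textbf{F3}.

\medskip\noindent\textbf{Paths with at least four vertices.}
Here $g=1$ and $2k>(1+\xi)d$. Let $H_0$ be a largest spanning subgraph of $G$
with maximum degree at most $2k$, so that $e(H_0)\ge k\nu$. Every edge of $G$
missing from $H_0$ has an end of degree $2k$ in $H_0$, and that end lies in
$X$. Consequently
\[
 d_{H_0}(v)\ge\min\{2k,\ d(v)-d_X(v)\}\qquad\text{for every $v$}.
\]
Use Lemma~\ref{thin} to delete $e(H_0)-k\nu<\nu$ edges from $H_0-X$, forming
a graph of bounded maximum degree, and call the result $H$.

By \eqref{eq:outside}, every $v\in X$ has $k\le d_H(v)\le2k$. If $v$ has a
neighbor in $X$, then $d_H(v)\ge k+K$, by \textbf{R2} and \textbf{R3}. Mark
every edge of $H[X]$ with two adjacent roles of degree $2$. A vertex $v\in X$
then has at most $d_H(v)-k$ marks. These can be included in a list of
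$d_H(v)-k$ roles of degree $2$ and $2k-d_H(v)$ leaves, which proves
\textbf{F3}.

\medskip\noindent\textbf{All other trees.}
Now either $t=3$ or $\Delta\ge3$, so $\Delta/\mu\ge3/2$ and
$\Delta k\ge(1.5-o(1))d$. Let $Z$ be the set of vertices in $X$ of degree at
most $k+K'$ or at least $1.49d$. At each vertex of $Z$, keep exactly $k$ edges
to $V\setminus X$, using \eqref{eq:outside}, and delete its other edges. Call
the resulting graph $G'$, and put $\ell'=e(G')-k\nu$. Each vertex outside $Z$
has lost at most $K$ edges.

Let $U$ consist of the vertices outside $Z$ which either have
$d_G(v)\not\equiv k$ or have lost an edge. Every vertex outside $U$ has degree
congruent to $k$ in $G'$. Define $f_0$ for $G'$ as in Lemma~\ref{trim}. We
claim that
\begin{equation}\label{eq:budget}
 f_0(U)\le2\ell'.
\end{equation}
If $Z=\emptyset$, this is the inequality $R_k\le2\ell$ in \eqref{eq:nec}.
Otherwise $d\le K\log n$ by \textbf{R2}. Then \textbf{R5} improves that
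inequality to $R_k+\sqrt n\le2\ell$, and shows that only
$O(dn^{0.4})=o(\sqrt n)$ edges were deleted. Hence
$f_0(U)\le R_k+o(\sqrt n)\le2\ell'$, as claimed.

We next delete $\ell'$ further edges, none meeting $Z$, so that every degree
becomes congruent to $k$. There are three cases.
\begin{itemize}
\item If $g=1$, apply Lemma~\ref{thin} to $G'-X$.
\item If $g\ge2$ and $p\le1-n^{-1/3}$, then by \textbf{R6} every vertex has
at least $d/20-K$ neighbors in $U$ in the graph $G$. So
$\delta(G'[U])\ge d/30$, and the maximum degree bound gives $|U|\ge n/300$. By
\eqref{eq:budget}, Lemma~\ref{trim} applies with $C=600g$.
\item If $g\ge2$ and $p>1-n^{-1/3}$, then $X=\emptyset$ and $G'=G$. If
$\ell=0$, then $R_k=0$ and there is nothing to delete. Otherwise
$\ell\ge c_1n$ by \textbf{R7}. Add vertices to $U$, each with $f_0$-value $g$,
for as long as \eqref{eq:budget} allows. Then
$|U|\ge\min\{n,2\ell/g-1\}=\Omega(n)$ and $\delta(G[U])\ge|U|-o(n)$, so
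Lemma~\ref{trim} applies again.
\end{itemize}
In every case the newly deleted graph has maximum degree at most a constant
$C_1$ which depends only on $T$. Let $H$ be what remains. It has $k\nu$ edges
and satisfies \textbf{F2}.

Finally, mark $H[X]$ arbitrarily. A vertex of $Z$ has degree $k$ and no marks,
so we give it $k$ copies of a leaf. For $v\in X\setminus Z$, since $K'$ is
large,
\[
 k+t^2(K+C_0)\le k+K'-K-C_1\le d_H(v)\le1.49d\le\Delta k-t^2(K+C_0).
\]
By Lemma~\ref{lists}(b), some $k$-list of weight $d_H(v)$ contains every role
at least $K$ times, and hence contains the marks at $v$. This proves
\textbf{F3}, and Lemma~\ref{main} decomposes $H$ into $k$ factors.
\end{proof}

\end{document}
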